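# Vistas of Non-Commutative Search: Exact Laws for Cloning and Estimating a Marked State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover's algorithm looks for a minimal projection in a known maximal Abelian sub-algebra of $\mathbb M_N(\mathbb C)$. If any rank-one projection may be marked, then even copies of the marked state do not reveal it, and search merges with cloning and estimation. We consider algorithms which hold $k$ copies of an unknown state and make $T$ controlled reflections about it. We reduce them, without loss, to the transport of a probability distribution along the half-line. This shows that for all $N,k,T$ the optimal probability of producing one more copy is

$$\sin^2\min\Bigl\{\frac\pi2,\ \arcsin\sqrt{\frac{k+1}{N+k}}+2T\arcsin\frac1{\sqrt{N+k}}\Bigr\}.$$

For $r$ more copies there is a sharp threshold at $T=\sqrt{rN}$ whenever $r,N\to\infty$ and $k=o(rN)$. For $k+r=o(N)$ we find the exact exponential rate of the success probability below the threshold. We also determine the limiting optimal fidelity for estimating the state. The best previous cloning bounds held up to unspecified constants, and were tight only for $k+r=o(N)$.

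**Keywords:** algebraic probability, Grover's algorithm, no-cloning, reflection oracle, quantum money, state estimation

**MSC2020 Classification:** 81P68, 68Q12, 81P50, 46L53, 33C55

## 1 Introduction

In the algebraic view of probability, as surveyed by Falcó and Matthies [1], a quantum processor is the algebra $\mathbb M_N(\mathbb C)$ with $N=2^n$. A program is a sequence of unitaries, and the output is read in a maximal Abelian sub-algebra (MASA). Their concluding result concerns Grover's search [2] for a marked minimal projection of this MASA. It asserts that $T$ iterations succeed with probability above $4^T/N$, so that $\lceil n/2\rceil$ iterations would suffice.

This assertion has to be corrected. The success probability is

$$\sin^2\bigl((2T+1)\arcsin N^{-1/2}\bigr)\le(2T+1)^2/N,$$

which is below $4^T/N$ for $T\ge3$. Order $\sqrt N$ queries are necessary [3], and Zalka [4] showed that up to its first maximum this probability cannot be improved. In that form the Abelian problem is settled.

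The non-commutative problem arises when the marked projection is $|\psi\rangle\langle\psi|$ for an arbitrary unit vector $\psi$. In the Abelian case a single copy of the marked state ends the search. Now one may hold $k$ copies and still have to ask how to obtain $r$ further ones. Without queries this is the cloning problem solved by Werner [5]. The related estimation problem was solved by Hayashi [6] and by Bruß and Macchiavello [7].

Aaronson [8] combined copies and queries in his complexity-theoretic no-cloning theorem, which underlies quantum money with a verification oracle. Aaronson and Christiano [9] proved that one more perfect copy requires $\Omega(\sqrt{N/k})$ queries. The strongest results known to us are those of Hao, Li, Liu and Zhan [10]. For $r\le N$ they bound the success probability by

$$\Bigl(O\Bigl(\frac{T^2}{rN}+\frac{k+r}{N}\Bigr)\Bigr)^r,$$

and they give an algorithm with $O(\sqrt{rN})$ queries. Thus the query complexity is $\Theta(\sqrt{rN})$ when $k+r=o(N)$.

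Here these estimates are replaced by sharp laws.

- For $r=1$, the optimum is found exactly for all $N,k,T$ (Theorem 4.1). The laws of Grover–Zalka and of Werner are its cases $k=0$ and $T=0$.
- For $r,N\to\infty$, the success probability jumps from $0$ to $1$ at $T=\sqrt{rN}$ (Theorem 4.3). This holds for all $k=o(rN)$, so that $k$ and $r$ may far exceed $N$. The range of $k$ cannot be enlarged.
- For $r\to\infty$, $k+r=o(N)$ and $T\sim t\sqrt{rN}$ with $0<t<1$, the optimum is $(t^2e^{1-t^2})^{r(1+o(1))}$ (Theorem 4.4).
- For $k\sim\kappa N$ and $T\sim tN$, the optimal estimation fidelity tends to $y^2/(1+y^2)$, where $y=t+\sqrt{t^2+\kappa}$ (Theorem 4.5). Tomography from state-preparation oracles is treated in [11], but we know of no earlier sharp law for reflections.

Several of the tools have a history. Describing an algorithm by Gram matrices goes back to Barnum, Saks and Szegedy [12]. Representation theory was applied to state generation in [13], and to copies combined with reflections in [14]. Our *level* is a unitarily invariant relative of the number of negative elements in the compressed oracle of [10]. The exponential weights in Proposition 3.1 are an instance of Špalek's multiplicative adversary [15]. The borrowed mass in Proposition 3.2 is inspired by the catalysts of Belovs and Yolcu [16], and covariant measurements are classical [17]. The new point is an exact description of what one query can do to the levels, which serves for lower bounds and algorithms alike.

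The paper is arranged as follows. Section 2 sets up the model and proves the reduction to the half-line. Section 3 develops its consequences for transport, cloning and estimation. Section 4 derives the optimal laws, and Section 5 concludes.

## Notation

- $N\ge2$, $k\ge0$, $r\ge1$, $T\ge0$ are the dimension and the numbers of given copies, new copies and queries.
- $\mathbb S$ is the unit sphere of $\mathbb C^N$, with invariant probability measure $\mathrm d\psi$.
- For a vector-valued function $f$ on $\mathbb S$, $|f|$ is the pointwise norm and $\|f\|$ the $\mathrm L_2$-norm. Inner products are anti-linear in the first argument.
- $\partial_a=\partial/\partial\psi_a$ and $\bar\partial_a=\partial/\partial\bar\psi_a$.
- For $j\ge1$, the angle $\theta_j\in(0,\pi/4]$ and the number $v_j$ are given by
$$\sin^2\theta_j=\frac{j}{N+k+2j-2},\qquad v_j=\sin2\theta_j .$$
- $\lambda_j=j(N+k+j-1)$ for $j\ge0$, and $\sigma=\sqrt{N+k-1}$.

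## 2 Algebraic Formulation of the Search Problem

### 2.1 Basics

**Definition 2.1 (Quantum Code).** A *query* is the unitary $O_\psi=I-2|\psi\rangle\langle\psi|\otimes Q$ on $\mathbb C^N\otimes\mathcal W$. Here $\mathcal W$ is a finite dimensional work space and $Q$ is a projection on it. A *code* with $T$ queries produces

$$\Psi(\psi)=V_TO_\psi V_{T-1}\cdots V_1O_\psi V_0\,\psi^{\otimes k},$$

where the isometries $V_i$ do not depend on $\psi$. The pair $(\mathcal W,Q)$ may change from query to query.

A query is one use of the controlled reflection, as in [10]. Intermediate measurements and randomness are covered by dilation.

**Definition 2.2 (Figures of Merit).** The *cloning probability* $F=F(N,k,r,T)$ is the supremum over codes of

$$\int\bigl|(\langle\psi|^{\otimes(k+r)}\otimes I)\Psi(\psi)\bigr|^2\,\mathrm d\psi .$$

The *estimation fidelity* $G=G(N,k,T)$ is the supremum of the mean of $|\langle\varphi|\psi\rangle|^2$, where $\varphi\in\mathbb S$ is the outcome of a positive operator valued measure (POVM) applied to $\Psi(\psi)$.

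The codes constructed in Section 4 perform equally well for every $\psi$, so the results also hold in the worst case.

### 2.2 Representations and Levels

Let $H_{m,j}$ be the space of harmonic polynomials which are homogeneous of degree $m$ in $\psi$ and of degree $j$ in $\bar\psi$, restricted to $\mathbb S$. We use the following classical facts, cf. [18, Section 12.2]. These spaces are mutually orthogonal, every polynomial on $\mathbb S$ is a finite sum of their elements, and they carry irreducible, pairwise inequivalent representations of $\mathrm U(N)$.

A vector-valued polynomial $f$ has *charge* $c$ if $f(e^{\mathrm i\alpha}\psi)=e^{\mathrm ic\alpha}f(\psi)$. Then $f=\sum_jf_j$, where the components of $f_j$ lie in $H_{c+j,j}$. We call $j$ the *level*. If $\|f\|=1$, the distribution $(\|f_j\|^2)_j$ is the *level law* of $f$.

Every state of a code has charge $k$. The initial state has level $0$, and the isometries $V_i$ do not change the level law.

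**Lemma 2.3 (Splitting).** *Put $(Dh)(\psi)=\psi\otimes h(\psi)$. If $h$ has components in $H_{m,j}$ and $n=N+m+j-1$, then*

$$Dh=\sqrt{\frac{N+m-1}{n}}\,D^+h+\sqrt{\frac jn}\,D^-h. \tag{2.1}$$

*Here $D^+$ and $D^-$ are isometries, with components in $H_{m+1,j}$ and $H_{m,j-1}$ respectively. The last term equals $(\bar\partial_ah)_a/n$, and is absent for $j=0$. For a fixed charge, the ranges of all these isometries are mutually orthogonal.*

*Proof.* Let $\Delta=\sum_a\partial_a\bar\partial_a$. One has $\Delta(\psi_ah)=\bar\partial_ah$ and $\Delta(|\psi|^2\bar\partial_ah)=n\,\bar\partial_ah$. Hence $\psi_ah-|\psi|^2\bar\partial_ah/n$ is harmonic, which gives the decomposition.

By orthogonality and Euler's identity, the squared norm of the lower term is

$$\frac1n\sum_a\langle\psi_ah,\bar\partial_ah\rangle=\frac jn\|h\|^2 .$$

As $D$ is an isometry, the upper term carries the rest.

Two ranges share a level only for $D^+h$ and $D^-h'$ with $h,h'$ on consecutive levels. In that case $\langle D^+h,D^-h'\rangle$ is a positive multiple of $\langle Dh,Dh'\rangle=0$. ∎

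Let $\nu_{m,j}=\dim H_{m,j}$. Let $Y_{m,j}(\psi)$ be the vector of values at $\psi$ of an orthonormal basis of $H_{m,j}$, divided by $\sqrt{\nu_{m,j}}$.

Call $f$ *covariant* if $f(U\psi)=\Pi(U)f(\psi)$ for some unitary representation $\Pi$ of $\mathrm U(N)$. Each $Y_{m,j}$ is covariant, and hence $|Y_{m,j}(\psi)|=1$ for every $\psi$. For a finitely supported law $p$ put

$$\Psi_p=\bigoplus_j\sqrt{p_j}\;Y_{k+j,j}.$$

**Lemma 2.4 (Normal Form).** *A covariant polynomial $f$ of charge $c$ and level law $p$ equals $V\bigl(\bigoplus_j\sqrt{p_j}\,Y_{c+j,j}\bigr)$, for an isometry $V$ which does not depend on $\psi$.*

*Proof.* One has $f_j=M_jY_{c+j,j}$ for a unique linear map $M_j$. Projection onto a level commutes with rotations, so $M_j$ is an intertwiner. Schur's lemma gives $M_i^\dagger M_j=\delta_{ij}\,p_jI$. ∎

Thus two covariant states with the same charge and level law can be converted into each other without queries.

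### 2.3 Structure of Quantum Codes

**Definition 2.5 (Admissible Step).** A step $p\to p'$ between finitely supported laws on $\{0,1,\dots\}$ is *admissible* if there are splittings into non-negative terms

$$p_j=u_j+d_j+e_j,\qquad p'_j=u'_j+d'_j+e_j,\qquad d_0=d'_0=0,$$

with the following property. For each $j\ge1$, the plane vectors $(\sqrt{u_{j-1}},\sqrt{d_j})$ and $(\sqrt{u'_{j-1}},\sqrt{d'_j})$ have equal length and enclose an angle of at most $2\theta_j$.

Let $\mathcal R_T$ be the set of laws reached in $T$ admissible steps from the point mass at $0$.

So each level offers some mass to the edge above it and some to the edge below it, and keeps the rest idle.

**Theorem 2.6 (Reduction to the Half-Line).** *One query changes the level law by an admissible step. Conversely, for every admissible step $p\to p'$, one query converts $\Psi_p(\psi)$ into $\Psi_{p'}(\psi)$ for all $\psi$. Hence $\mathcal R_T$ is exactly the set of level laws of codes with $T$ queries, and it is convex.*

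*Proof.* On functions of charge $k$ one has $O_\psi=I-2DD^\dagger$, where $D$ acts on $Q\mathcal W$-valued functions of charge $k-1$. For such functions on level $j\ge1$, Eq.(2.1) reads $D=\cos\theta_j\,D^++\sin\theta_j\,D^-$. Therefore, for $a,b$ of this kind,

$$O_\psi(D^-a+D^+b)=D^-a'+D^+b',\qquad
\begin{aligned}a'&=a\cos2\theta_j-b\sin2\theta_j,\\ b'&=-a\sin2\theta_j-b\cos2\theta_j .\end{aligned} \tag{2.2}$$

These blocks are mutually orthogonal, and their orthogonal complement is the sum of its level parts. On this complement the query is the identity, except for a sign on a subspace of level $0$.

Decompose the state accordingly. Put $u_{j-1}=\|a\|^2$ and $d_j=\|b\|^2$ for the $j$-th block, and let $e$ be the level weights of the remainder. Eq.(2.2) preserves $\|a\|^2+\|b\|^2$, and

$$\|a\|\|a'\|+\|b\|\|b'\|\ge\mathrm{Re}\bigl(\langle a,a'\rangle-\langle b,b'\rangle\bigr)=\cos2\theta_j\,\bigl(\|a\|^2+\|b\|^2\bigr).$$

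Thus the step is admissible.

For the converse, take in the $j$-th block $a=\sqrt u\,Y_{k+j-1,j}$ and $b=\pm\sqrt d\,Y_{k+j-1,j}$. Depending on the sign, the query turns $(\sqrt u,\sqrt d)$ by $2\theta_j$ in either direction, up to the signs of the resulting coordinates.

Every smaller turn within the quadrant can also be realised. Consider the upward direction; the other is symmetric. If the full turn would leave the quadrant, query only the masses $u$ and $u\cot^22\theta_j\le d$, which moves all of $u$ upwards. In either case, querying a suitable fraction of the two masses and leaving the rest idle gives any intermediate result.

Use a separate summand of $Q\mathcal W$ for each edge. Store the idle mass as multiples of the $Y_{k+j,j}$ in $\mathbb C^N\otimes\ker Q$, where the query acts trivially. The states before and after the query are covariant for the direct sum representation, and have level laws $p$ and $p'$. By Lemma 2.4 they can be prepared from $\Psi_p$ and converted to $\Psi_{p'}$, respectively.

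Finally, $\psi^{\otimes k}$ is covariant of level $0$, so it can be converted to $Y_{k,0}$. Running several codes in a direct sum mixes their level laws, which gives convexity. ∎

## 3 Developments from the Level Picture

### 3.1 The Speed of Transport

It will turn out that mass crosses the $j$-th edge with speed $v_j$. Put $\tau_j=\sum_{i=1}^j1/v_i$.

The function $s(x)=\sqrt{x(x+N+k-2)}$ is concave, with $s'(j)=1/v_j$ and $s(1)=\sigma$. Hence $s(j+1)-s(1)\le\tau_j\le s(j)$. As $s(j)\le\sqrt{\lambda_j}\le s(j+1)$ and $1/v_1=(\sigma^2+1)/(2\sigma)$, one obtains

$$\sqrt{\lambda_j}-\sigma\le\tau_j\le\sqrt{\lambda_j},\qquad 1\le1/v_j\le\sigma. \tag{3.1}$$

The next two propositions show that $T$ queries reach the levels with $\sqrt{\lambda_j}\approx T$, and essentially no further.

**Proposition 3.1 (Speed Limit).** *For $p\in\mathcal R_T$, $\eta>0$ and $J\ge1$,*

$$p(j\ge J)\le\exp\Bigl(2\eta T-2\sum_{i=1}^J\operatorname{arsinh}\frac{\eta}{v_i}\Bigr). \tag{3.2}$$

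*In particular, if $x>0$, $0<\varepsilon<1$ and $T\le(1-\varepsilon)x$, then*

$$p\bigl(\sqrt{\lambda_j}\ge x+\sigma\bigr)\le\exp\bigl(-\varepsilon^{3/2}x/\sigma\bigr). \tag{3.3}$$

*Proof.* Put $\mu_i=\operatorname{arsinh}(\eta/v_i)$, and give level $j$ the weight $\exp(2\sum_{i\le j}\mu_i)$.

Conjugate a rotation by an angle $|\beta|\le2\theta_i$ with $\operatorname{diag}(1,e^{\mu_i})$. The resulting matrix has determinant $1$ and squared Frobenius norm

$$2+4\sin^2\beta\,\sinh^2\mu_i\le2+4\eta^2\le2\cosh2\eta .$$

Its operator norm is therefore at most $e^\eta$. So an admissible step multiplies the mean weight by at most $e^{2\eta}$, and Markov's inequality gives Eq.(3.2).

For Eq.(3.3), take $\eta=\sqrt\varepsilon/\sigma$, and let $J$ be the first level with $\tau_J\ge x$. By Eq.(3.1) and $\operatorname{arsinh}z\ge z-z^3/6$, one has $\mu_i\ge(1-\varepsilon/6)\eta/v_i$. The exponent in Eq.(3.2) is then at most $-\tfrac53\varepsilon\eta x$. By Eq.(3.1), the event in Eq.(3.3) implies $j\ge J$. ∎

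**Proposition 3.2 (Transport at Full Speed).** *Let $x\ge0$, $0<\varepsilon,\delta<1$, and*

$$T\ge e^\varepsilon\Bigl(x+\frac{4\sigma}{\varepsilon}\ln\frac4\delta\Bigr).$$

*For every law $q$ there is a $p\in\mathcal R_T$ with $p_j\ge(1-\delta)q_j$ whenever $\sqrt{\lambda_j}\le x$.*

*Proof.* By convexity it suffices to reach $p_J\ge1-\delta$ for a single $J\ge1$ with $\sqrt{\lambda_J}\le x$.

*A linear criterion.* For $g_j\ge0$, the two masses $g_j(1\pm v_j)/(2v_j)$ differ by $g_j$. Exchanging them turns the vector of their square roots by exactly $2\theta_j$. Hence, with $g_0=0$, the step $p'_j=p_j+g_j-g_{j+1}$ is admissible provided that

$$\frac{1+v_{j+1}}{2v_{j+1}}\,g_{j+1}+\frac{1-v_j}{2v_j}\,g_j\le p_j\qquad(j\ge0), \tag{3.4}$$

where the second term is absent for $j=0$.

Let $\rho_j$ be the sum of the coefficients on the left. Thus $\rho_0=(1+v_1)/(2v_1)$, and $\rho_j=\frac12(1/v_j+1/v_{j+1})$ for $j\ge1$. Define points $z_0<z_1<\dots<z_{J+1}$ by $z_1=0$ and $z_{j+1}-z_j=\rho_j$. Then $\rho_j\le\sigma$ and $z_J\le\tau_J\le x$.

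*A travelling packet.* Put $c=e^{-\varepsilon}$, $w=2\sigma/\varepsilon$ and $b=w\ln(4/\delta)$. Let $S$ have the density $e^{-|z|/w}/(2w)$, and set $S_i=S+ci-b$. Let $p^i$ be the law of the number of points among $z_1,\dots,z_J$ which are at most $S_i$.

The step $p^i\to p^{i+1}$ has the fluxes $g_j=\mathbb P(z_j-c\le S_i<z_j)$ for $1\le j\le J$, and no others. Fix $0\le j\le J$. The interval $[z_j-1,z_{j+1}]$ has length at most $2\sigma$, so the density of $S_i$ varies on it by a factor of at most $e^\varepsilon$.

The left side of Eq.(3.4) is at most $c\rho_j$ times the maximum of the density on this interval. The right side is at least $\rho_j$ times its minimum. So every step is admissible.

*The two ends.* One has $p^0_0=1-\delta/8$. Since $cT\ge z_J+2b$, also $p^T_J\ge1-\delta/8$. Hence $\Psi_{p^0}$ is within $\sqrt\delta/2$ of $Y_{k,0}$, and $\Psi_{p^T}$ is within $\sqrt\delta/2$ of $Y_{k+J,J}$.

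By Theorem 2.6, $T$ queries take $\Psi_{p^0}$ to $\Psi_{p^T}$. Apply the same operations to $Y_{k,0}$. The output is within $\sqrt\delta$ of $Y_{k+J,J}$. Its level law lies in $\mathcal R_T$ and gives mass at least $1-\delta$ to $J$. ∎

### 3.2 The Levels of a Successful Clone

Eq.(2.1) defines a Markov chain on pairs $(m,j)$. With $n=N+m+j-1$, it moves

$$(m,j)\to(m+1,j)\ \text{ with probability }\frac{N+m-1}{n},\qquad (m,j)\to(m,j-1)\ \text{ with probability }\frac jn .$$

Let $q^{(i)}$ be the law of $j$ after $k+r$ steps from $(i,r+i)$, and put $q=q^{(0)}$.

**Proposition 3.3 (Cloning in Terms of Levels).**

1. *A code with level law $p$ clones with probability at most $(\sum_j\sqrt{p_j\tilde q_j})^2$, for some mixture $\tilde q$ of the $q^{(i)}$.*
2. *For every $p\in\mathcal R_T$ one has $F\ge(\sum_j\sqrt{p_jq_j})^2$.*
3. *Every such mixture satisfies $\tilde q(j<J)\le q(j<J)$ for all $J$.*
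4. *Under $q^{(i)}$, the variable $\lambda_j$ has mean $\Lambda_i=(r+i)(N+i-1)\ge r(N-1)$ and variance $(k+r)\Lambda_i$.*

*Proof.* 1. The function $g=(\langle\psi|^{\otimes(k+r)}\otimes I)\Psi$ has charge $-r$, and $\|g\|^2$ is the success probability. Assume $g\ne0$ and put $\Gamma=D^{k+r}g/\|g\|$, so that $\langle\Gamma,\Psi\rangle=\|g\|$.

By the orthogonality in Lemma 2.3, each application of $D$ advances the level law by one step of the chain. So the level law of $\Gamma$ is a mixture $\tilde q$. Now apply the Cauchy–Schwarz inequality on each level.

2. The state $\psi^{\otimes(k+r)}\otimes Y_{0,r}(\psi)$ is covariant with level law $q$, and hence equals $V\Psi_q(\psi)$. Prepare $\Psi_p$ and apply $V$, extended isometrically to any further levels. For every $\psi$, the overlap with this state is $\sum_j\sqrt{p_jq_j}$.

3. At equal times the chains have the same charge $m-j$. Run two of them independently until they meet, and together afterwards. Levels only decrease, by at most one per step, so their order is preserved.

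4. Consider $\lambda=j(N+m-1)$, which equals $\lambda_j$ at charge $k$. In one step it increases by $j$ or decreases by $N+m-1$. The increment has conditional mean $0$ and conditional variance $\lambda$. Thus $\lambda$ is a martingale, and each step adds $\Lambda_i$ to its variance. ∎

For any set $A$ of levels, part 1 bounds the square root of the success probability by

$$\sqrt{p(A)}+\sqrt{\tilde q(A^c)}. \tag{3.5}$$

### 3.3 Uncertainty Relation and Quantum Decomposition

**Proposition 3.4 (Uncertainty Relation).** *Let a code have level law $p$, and put $\Lambda=\sum_jp_j\lambda_j$. The fidelity $G'$ of any estimate obtained from it satisfies*

$$NG'-1\le\sqrt{G'(1-G')}\,\Bigl(\sqrt\Lambda+\sqrt{\Lambda+k(N-1)}\Bigr). \tag{3.6}$$

*Proof.* Consider the vector fields $\bar L_a=\bar\partial_a-\psi_a\sum_b\bar\psi_b\bar\partial_b$ and their conjugates $L_a$. They are tangent to $\mathbb S$, and $\sum_a\bar\psi_a\bar L_a=0$ there. For $h\in H_{m,j}$, Lemma 2.3 gives

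$$\bar Lh=(N+m-1)\sqrt{\frac jn}\,D^-h-j\sqrt{\frac{N+m-1}{n}}\,D^+h .$$

So $\|\bar Lh\|^2=j(N+m-1)\|h\|^2$, and different levels have orthogonal images. Together with the conjugate statement this yields

$$\|\bar L\Psi\|^2=\Lambda,\qquad\|L\Psi\|^2=\Lambda+k(N-1).$$

Put $X=|\psi_1|^2$. Every polynomial $g$ of charge $0$ satisfies

$$\int\bar\psi_1\bar L_1g\,\mathrm d\psi=\int(NX-1)\,g\,\mathrm d\psi .$$

Indeed, both sides vanish on $H_{j,j}$ for $j\ne1$. On $H_{1,1}$, Lemma 2.3 gives $\langle\psi_1,\bar\partial_1g\rangle=(N+1)\int Xg$, so both sides equal $N\int Xg$.

Take $g=|f|^2$ with $f$ of charge $k$. The vector $\bar Lf$ is pointwise orthogonal to $\psi$, so $|\bar L_1f|\le\sqrt{1-X}\,|\bar Lf|$, and likewise for $L$. Therefore

$$\int(NX-1)|f|^2\le\Bigl(\int X(1-X)|f|^2\Bigr)^{1/2}\bigl(\|\bar Lf\|+\|Lf\|\bigr).$$

By invariance, the same holds with $X=|\langle\varphi|\psi\rangle|^2$ for any $\varphi\in\mathbb S$.

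Write the POVM as $E(\varphi)\,\omega(\mathrm d\varphi)$, with $\omega$ its trace measure. Apply the inequality to $f=E(\varphi)^{1/2}\Psi$, integrate over $\varphi$, and use Cauchy–Schwarz. By concavity, the mean of $X(1-X)$ is at most $G'(1-G')$. ∎

In the other direction, one can split multiplication by $\langle\varphi|\psi\rangle$ into ladder operators, much as in the quantum decomposition of [1, Section 3.3].

**Proposition 3.5 (Covariant Estimate).** *For every $p\in\mathcal R_T$,*

$$G\ge\sum_{j\ge0}\bigl(A_j\sqrt{p_j}+B_{j+1}\sqrt{p_{j+1}}\bigr)^2, \tag{3.7}$$

*where $A_j,B_j>0$ are given, with $m=k+j$ and $n=N+m+j-1$, by*

$$A_j^2=\frac{(m+1)(N+m-1)}{n(n+1)},\qquad B_j^2=\frac{j(N+j-2)}{n(n-1)} .$$

*Proof.* Let $\Phi_{m,j}(\psi)=\langle Y_{m,j}(\varphi),Y_{m,j}(\psi)\rangle$. Then $\zeta_{m,j}=\sqrt{\nu_{m,j}}\,\Phi_{m,j}$ is a unit vector in $H_{m,j}$. Lemma 2.4, applied to $DY_{m,j}$, and complex conjugation give

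$$\langle\varphi|\psi\rangle\Phi_{m,j}=\tfrac{N+m-1}{n}\Phi_{m+1,j}+\tfrac jn\Phi_{m,j-1},\qquad
\langle\psi|\varphi\rangle\Phi_{m,j}=\tfrac{N+j-1}{n}\Phi_{m,j+1}+\tfrac mn\Phi_{m-1,j}.$$

These two multiplication operators are adjoint to each other. Compute each matrix element in the $\zeta$'s from both identities and multiply the two expressions. The dimensions cancel, and one finds

$$\langle\varphi|\psi\rangle\,\zeta_{m,j}=A_j\,\zeta_{m+1,j}+B_j\,\zeta_{m,j-1}.$$

Put $\chi_\varphi=\bigoplus_{j\le T}\sqrt{\nu_{k+j,j}}\,Y_{k+j,j}(\varphi)$. By orthonormality, $|\chi_\varphi\rangle\langle\chi_\varphi|\,\mathrm d\varphi$ is a POVM. On $\Psi_p$ its fidelity is $\|\langle\varphi|\psi\rangle\sum_j\sqrt{p_j}\,\zeta_{k+j,j}\|^2$, which is the right side of Eq.(3.7). ∎

## 4 Optimal Quantum Codes

### 4.1 One More Copy

**Theorem 4.1 (Exact Law of Search with Copies).** *For all $N\ge2$ and $k,T\ge0$,*

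$$F(N,k,1,T)=\sin^2\min\Bigl\{\frac\pi2,\ \alpha+2T\theta\Bigr\},\qquad
\alpha=\arcsin\sqrt{\frac{k+1}{N+k}},\quad\theta=\arcsin\frac1{\sqrt{N+k}} .$$

*Proof.* Note that $\theta=\theta_1$. For $r=1$ the law $q$ lives on $\{0,1\}$, with

$$q_1=\prod_{m=0}^k\frac{N+m-1}{N+m}=\frac{N-1}{N+k}=\cos^2\alpha .$$

For an admissible step, the Cauchy–Schwarz inequality gives

$$\sqrt{p_0p'_0}+\sqrt{(1-p_0)(1-p'_0)}\ \ge\ \sqrt{u_0u'_0}+\sqrt{d_1d'_1}+(1-u_0-d_1)\ \ge\ \cos2\theta .$$

So the angle $\beta=\arccos\sqrt{p_0}$ changes by at most $2\theta$ per step, and $\beta\le2T\theta$ on $\mathcal R_T$.

By Proposition 3.3(3), $\tilde q_0=\sin^2\tilde\alpha$ with $0\le\tilde\alpha\le\alpha$. Hence

$$\sum_j\sqrt{p_j\tilde q_j}\le\sqrt{p_0\tilde q_0}+\sqrt{(1-p_0)(1-\tilde q_0)}=\sin(\tilde\alpha+\beta),$$

and Proposition 3.3(1) gives the upper bound.

Steps on the first edge alone reach $p=(\cos^2\beta,\sin^2\beta)$ with $\beta=\min\{2T\theta,\pi/2-\alpha\}$. Proposition 3.3(2) then gives $F\ge\sin^2(\alpha+\beta)$. ∎

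Thus the copies supply Werner's angle $\alpha$, and each query adds the Grover angle of a space of dimension $N+k$.

**Corollary 4.2 (Perfect Cloning).** *One more perfect copy costs exactly $\lceil(\pi/2-\alpha)/(2\theta)\rceil$ queries. For every $k$, this number lies between $\frac12\sqrt{N-1}$ and $\lceil\frac\pi4\sqrt{N-1}\,\rceil$.*

*Proof.* The first statement follows from Theorem 4.1, whose optimum is attained. Further, $\pi/2-\alpha=\arcsin(\sqrt{N-1}\,\sin\theta)$. This is at least $\sqrt{N-1}\,\theta$ by convexity of $\arcsin$ on $[0,1]$. It is at most $\frac\pi2\sqrt{N-1}\,\theta$, because $\arcsin z\le\pi z/2$. ∎

In particular, the bound $\Omega(\sqrt{N/k})$ of [9] may be replaced by $\frac12\sqrt{N-1}$, however many copies are given.

### 4.2 Many More Copies

**Theorem 4.3 (Sharp Threshold).** *Let $N\to\infty$, $r\to\infty$, $k=o(rN)$ and $T/\sqrt{rN}\to t$. Then $F\to0$ if $t<1$, and $F\to1$ if $t>1$.*

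*Proof.* Put $\ell=\sqrt{r(N-1)}$. The assumptions give $\sigma/\ell\to0$ and $(k+r)/\ell^2\to0$. By Proposition 3.3(4) and Chebyshev's inequality, for fixed $\varepsilon>0$ and uniformly in $i$,

$$q^{(i)}\bigl(|\lambda_j-\Lambda_i|\ge\varepsilon\Lambda_i\bigr)\le\frac{k+r}{\varepsilon^2\ell^2}\to0. \tag{4.1}$$

If $t<1$, choose $0<\varepsilon<1$ with $t<(1-\varepsilon)^2$, and let $A=\{j:\sqrt{\lambda_j}\ge(1-\varepsilon)\ell\}$. Eq.(3.3) with $x=(1-\varepsilon)\ell-\sigma$ gives $p(A)\to0$, uniformly on $\mathcal R_T$. As $\Lambda_i\ge\ell^2$, Eq.(4.1) gives $\tilde q(A^c)\to0$. So $F\to0$ by Eq.(3.5).

If $t>1$, choose $0<\varepsilon<1$ with $e^\varepsilon(1+\varepsilon)<t$, and put $x=(1+\varepsilon)\ell$. For any fixed $\delta$, Proposition 3.2 eventually applies. Together with Proposition 3.3(2) and Eq.(4.1), it gives

$$F\ge(1-\delta)\,q\bigl(\sqrt{\lambda_j}\le x\bigr)^2\to1-\delta .$$

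As $\delta$ is arbitrary, $F\to1$. ∎

The condition on $k$ cannot be weakened. Without any queries, Werner's cloner [5] succeeds with probability

$$\prod_{i=1}^r\frac{k+i}{k+i+N-1}\ge e^{-r(N-1)/(k+1)},$$

which stays away from zero once $k$ is of order $rN$.

**Theorem 4.4 (Exact Rate Below the Threshold).** *Let $r\to\infty$, $k+r=o(N)$ and $T/\sqrt{rN}\to t\in(0,1)$. Then*

$$\frac1r\ln F\to1-t^2+\ln t^2 .$$

*Proof.* *Upper bound.* Fix $0<\varepsilon<1-t^2$, and put

$$J=\lceil(1-\varepsilon)r\rceil,\qquad u=\frac t{\sqrt{1-\varepsilon}},\qquad s=\frac{u^{-1}-u}2 .$$

Use Eq.(3.2) with $\eta=2s\sqrt{J/N}$. One has $v_i\le2\sqrt{i/N}$, and

$$\int_0^1\operatorname{arsinh}\frac s{\sqrt z}\,\mathrm dz=\operatorname{arsinh}s+s\bigl(\sqrt{1+s^2}-s\bigr)=su-\ln u .$$

Hence, uniformly on $\mathcal R_T$,

$$\ln p(j\ge J)\le J\bigl(4su-2su+2\ln u+o(1)\bigr)=J\bigl(1-u^2+\ln u^2+o(1)\bigr).$$

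To end below $J$, the chain started at $(0,r)$ must descend at least $d=\lfloor\varepsilon r\rfloor+1$ times. Each descent has conditional probability at most $r/N$. Thus

$$\tilde q(j<J)\le q(j<J)\le\binom{k+r}{d}\Bigl(\frac rN\Bigr)^d\le\Bigl(\frac{e(k+r)}{\varepsilon N}\Bigr)^d,$$

which decays faster than any exponential in $r$. Apply Eq.(3.5), and let $\varepsilon\to0$.

*Lower bound.* Suppose that $\sqrt{p_j}\ge a_j\ge0$ for all $j$. Offer the mass $a_j^2/2$ to each edge adjacent to level $j$, and turn every edge upwards by $2\theta_j$. If a coordinate becomes negative, taking its modulus only decreases the angle, so the step is admissible.

Write $c_j=\cos2\theta_j$, with $c_0=1$ and $v_0=0$; on level $0$ the second half of the mass stays idle. Then

$$p'_j\ge\tfrac12(c_ja_j+v_ja_{j-1})^2+\tfrac12(c_{j+1}a_j-v_{j+1}a_{j+1})^2,$$

and therefore

$$\sqrt{p'_j}\ge\tfrac12(c_j+c_{j+1})\,a_j+\tfrac12v_ja_{j-1}-\tfrac12v_{j+1}a_{j+1}. \tag{4.2}$$

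Put $\gamma=\min_{1\le j\le r}v_j/(2\sqrt j)$. Then $\gamma\le N^{-1/2}$ and $\gamma\sim N^{-1/2}$. We claim that after $i\le T$ steps one may take $a_j=0$ for $j>r$, and

$$a_j=C_i\,\gamma^j\sqrt{j!}\binom ij\quad(0\le j\le r),\qquad C_i=\prod_{l=0}^{i-1}\Bigl(1-\frac{2r+1+l}{N}\Bigr).$$

The factors of $C_i$ are eventually positive, since $r+T=o(N)$. The claim holds for $i=0$. For $j\le r$, the three terms in Eq.(4.2) satisfy

$$\tfrac12(c_j+c_{j+1})\ge1-\frac{2r+1}N,\qquad
\tfrac12v_ja_{j-1}\ge C_i\gamma^j\sqrt{j!}\binom i{j-1},\qquad
\tfrac12v_{j+1}a_{j+1}\le\frac iN\,a_j .$$

Pascal's rule completes the induction.

Now $\ln C_T=-t^2r/2+o(r)$ and $r=o(T)$. By Stirling's formula,

$$p_r\ge C_T^2\,\frac{\gamma^{2r}(T-r)^{2r}}{r!}=\exp\bigl(r(1-t^2+\ln t^2)+o(r)\bigr).$$

Moreover,

$$q_r=\prod_{m=0}^{k+r-1}\frac{N+m-1}{N+m+r-1}\ge e^{-r(k+r)/(N-1)}=e^{-o(r)} .$$

Proposition 3.3(2) gives $F\ge p_rq_r$, which finishes the proof. ∎

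This is the rate at which a Poisson variable of mean $T^2/N$ exceeds $r$.

### 4.3 Estimation

**Theorem 4.5 (Copies versus Queries).** *Let $N\to\infty$, $k/N\to\kappa$ and $T/N\to t$, with $\kappa,t\in[0,\infty)$. Then*

$$G\to\frac{y^2}{1+y^2},\qquad y=t+\sqrt{t^2+\kappa}.$$

*Proof.* Here $\sigma=O(\sqrt N)$. Laws in $\mathcal R_T$ live on $j\le T$, where $\lambda_j=O(N^2)$. Eq.(3.3) with $x=t''N$, for any fixed $t''>t$, shows that $\Lambda\le(t^2+o(1))N^2$ uniformly on $\mathcal R_T$. By Eq.(3.6), every limit point $G_*$ of $G$ satisfies $G_*\le y\sqrt{G_*(1-G_*)}$. This is the upper bound.

For $t=0$, Eq.(3.7) with the point mass at $0$ gives $G\ge(k+1)/(N+k)$, which suffices.

For $t>0$, fix $0<t'<t$ and define $\xi>0$ by $\xi(\xi+\kappa+1)=t'^2$. Consider the uniform law on a fixed number $w$ of consecutive levels ending at $\lfloor\xi N\rfloor$. On these levels $\sqrt{\lambda_j}\sim t'N$. So for fixed $\delta$, Proposition 3.2 eventually provides $p\in\mathcal R_T$ with $p_j\ge(1-\delta)/w$ on each of them.

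Eq.(3.7) now gives $\liminf G\ge(1-\delta)(1-1/w)(A+B)^2$, where

$$A^2=\frac{(\xi+\kappa)(\xi+\kappa+1)}{(2\xi+\kappa+1)^2},\qquad B^2=\frac{\xi(\xi+1)}{(2\xi+\kappa+1)^2}.$$

Put $y'=t'+\sqrt{t'^2+\kappa}$. Using $(\xi+\kappa)(\xi+1)=t'^2+\kappa$ and $2t'=y'-\kappa/y'$, one finds

$$(A+B)^2=\frac{y'^2+\kappa^2}{(\kappa+1)^2+4t'^2}=\frac{y'^2}{1+y'^2}.$$

Let $w\to\infty$, $\delta\to0$ and $t'\to t$. ∎

For $y>0$ the result may be read as a budget. Measure the optimal error by $\epsilon=\sqrt{(1-G)/G}$. Then

$$k\,\epsilon^2+2T\,\epsilon=(1+o(1))\,N .$$

Copies contribute at the standard statistical rate, queries contribute at the Heisenberg rate, and the two contributions add.

## 5 Conclusion

Passing from a marked element of a MASA to an arbitrary marked state turns Grover's problem into one which contains cloning and estimation. Its solution is governed by one probability distribution on the half-line, on which a query acts by the rotations of Definition 2.5. The first edge gives the exact law for one more copy. Transport over many edges gives the threshold $\sqrt{rN}$, the rate below it, and the trade-off for estimation.

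Only queries have been counted, and no claim is made about the gate complexity of the isometries in Lemma 2.4. The constructions use the controlled reflection. We have not found a closed formula for fixed $r\ge2$, nor the width of the transition in Theorem 4.3. It would also be interesting to know whether the sharp constants persist for the phase states treated in [10].
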